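\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\newcommand{\BL}{\mathrm{BL}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Derivation of the local kinetic Vicsek equation]{Derivation of the local kinetic Vicsek equation from moderately interacting and dilute particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

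\begin{document}

\begin{abstract}
We derive the spatially local kinetic Vicsek equation from a system of $N$ noisy self-propelled particles which align with their neighbours at distance less than $R$. Bouin and Frouvelle expected this limit to hold in the moderate regime $NR^d\to\infty$. We prove it as soon as $R\to0$ and $R\ge N^{-\beta}$ for some $\beta<\frac3{3d-2}$. This covers the whole moderate regime, and also a dilute regime in which a typical particle has no neighbour at all. The convergence holds for bounded initial densities of any size, during the entire lifespan of the solution. For solutions attracted by the disordered state below the critical threshold, it holds up to times $\exp(N^c)$. It fails when $NR^{d-1}\to0$. In the dilute regime the force on a particle is a succession of short and intense kicks. The main idea is to attach to each particle a shadow, which receives the same kicks with a small delay. The shadow follows the particle much more closely than the interaction range, while its law is almost that of a free particle.
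\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the microscopic origin of the local kinetic Vicsek equation
\begin{equation}\label{eq-VFP}
\partial_tf+v\cdot\nabla_xf+\nabla_v\cdot\big(P_{v^\perp}\J[f]\,f\big)=\Delta_vf,\qquad \J[f]=\int_\S v f\dd v .
\end{equation}
The position $x$ lies in the torus $\T^d=\R^d/\mathbb Z^d$ with $d\ge2$, and the velocity $v$ lies in the unit sphere $\S$ of $\R^d$, whose measure is normalized to one. The matrix $P_{v^\perp}$ is the projection orthogonal to $v$. We write $z=(x,v)\in\Omega=\T^d\times\S$. The initial condition $f^0$ is bounded and nonnegative, with mass $\rho>0$.

The equation is meant to describe the following time-continuous version~\cite{DM} of the Vicsek model~\cite{Vicsek}. The particles $Z_i=(X_i,V_i)$, $1\le i\le N$, are initially independent with law $f^0/\rho$, and solve
\begin{equation}\label{eq-SDE}
\begin{cases}
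\mathrm dX_i=V_i\dd t,\\
\mathrm dV_i=F_i\dd t+\sqrt2\,P_{V_i^\perp}\circ\mathrm dB_i,
\end{cases}
\qquad F_i=\frac\rho N\sum_{j=1}^NK_R(X_i-X_j)\,P_{V_i^\perp}V_j .
\end{equation}
The $B_i$ are independent Brownian motions, and $K_R=R^{-d}K(\cdot/R)$ with $R\le\frac1{10}$. The kernel $K$ is a probability density supported in the unit ball. We assume that it is either Lipschitz or, as in~\cite{Vicsek}, constant on that ball. Since the drift is bounded for fixed $N$, Girsanov's theorem gives existence and uniqueness in law. The empirical measure is
\[\mu_t=\frac\rho N\sum_{i=1}^N\delta_{Z_i(t)} .\]

For fixed $R$, the limit $N\to\infty$ is a mean-field limit, established in~\cite{BCC} and extended in~\cite{BDM}. It leads to~\eqref{eq-VFP} with $K_R*_x\J[f]$ in place of $\J[f]$. It is however the local operator which governs the phase transition at $\rho=d$~\cite{FL} and the macroscopic limits~\cite{DFL}. Local well-posedness of~\eqref{eq-VFP} for bounded data was obtained by Briant and Meunier~\cite{BM}. Bouin and Frouvelle~\cite{BF} then proved the stability of the constant states for $\rho<d$. One of their motivations is the expectation, stated in their introduction, that $\mu_t$ converges to a solution of~\eqref{eq-VFP} when $R\to0$ and $NR^d\to\infty$, that is, when each particle has many neighbours.

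Our first result proves this, and shows that having many neighbours is not necessary. We denote by $T^*\in(0,\infty]$ the lifespan of the bounded solution $f$ of~\eqref{eq-VFP}, and by $\|\cdot\|_\BL$ the norm dual to the functions which are bounded by $1$ and $1$-Lipschitz.

\begin{theorem}\label{thm-limit}
Let $0<\beta<\frac3{3d-2}$. There exists $c>0$, depending only on $d$ and $\beta$, with the following property. For any bounded $f^0\ge0$ and any $T<T^*$, there are positive constants $C$, $N_0$ and $R_0$ such that, whenever $N\ge N_0$ and $N^{-\beta}\le R\le R_0$,
\begin{equation}\label{eq-main}
\P\Big(\sup_{0\le t\le T}\|\mu_t-f_t\|_\BL>C\big(N^{-c}+R^{\frac18}\big)\Big)\le e^{-N^c}.
\end{equation}
\end{theorem}

Since $\frac1d<\frac3{3d-2}$, the theorem applies to every sequence such that $R\to0$ and $NR^d\to\infty$. It also applies to $R=N^{-\beta}$ with $\frac1d<\beta<\frac3{3d-2}$, for instance $\frac12<\beta<\frac34$ in the plane. In that case the mean number of neighbours tends to zero, and a given particle feels no force most of the time. By exchangeability, \eqref{eq-main} implies propagation of chaos~\cite{Sznitman}. The size of the torus only affects the constants. By finite speed of propagation, the result therefore holds in $\R^d$ for compactly supported data.

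Our second result says that, below the threshold, the description remains valid on a much longer time scale.

\begin{theorem}\label{thm-long}
Let $\rho<d$, and let $\beta$ and $c$ be as in Theorem~\ref{thm-limit}. Assume that $T^*=\infty$ and $\|f_t-\rho\|_\infty\to0$ as $t\to\infty$. This is the case if $\|f^0-\rho\|_\infty\le\eta$, for some $\eta>0$ depending only on $d$ and $\rho$. Then there are $C$, $N_0$ and $R_0$ such that~\eqref{eq-main} holds with $T=\exp(N^c)$, whenever $N\ge N_0$ and $N^{-\beta}\le R\le R_0$.
\end{theorem}

The disordered state is thus metastable for the particle system itself. For $\rho>d$, on the contrary, there are homogeneous data arbitrarily close to $\rho$ which converge to an ordered state~\cite{FL}, and by Theorem~\ref{thm-limit} the particles follow them.

Some lower bound on $R$ is necessary, because alignment disappears below the Boltzmann--Grad scale.

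\begin{proposition}\label{prop-failure}
On $[0,T]$, the law of $(Z_1,Z_2)$ is within total variation distance $C(T+1)NR^{d-1}$ of the law of two independent particles without force, where $C$ depends only on $d$ and $\|f^0\|_\infty/\rho$. In particular, if $NR^{d-1}\to0$, then $\mu_t$ converges in probability to the solution of $\partial_tf+v\cdot\nabla_xf=\Delta_vf$.
\end{proposition}

These results leave open the range $\frac3{3d-2}\le\beta\le\frac1{d-1}$, and the rates in~\eqref{eq-main} are not meant to be optimal.

Let us explain the difficulty, and where our exponent comes from. The interaction is neither normalized nor truncated, and no conservation law prevents the particles from concentrating. The Lipschitz constant of the force blows up as $R\to0$. In the dilute regime, even its mean square, of order $(NR^d)^{-1}$, blows up, so that the force cannot be removed by Girsanov's theorem.

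Heuristically, a particle meets $NR^{d-1}$ others per unit time, and each encounter deflects it by an angle $(NR^{d-1})^{-1}$. On the other hand, the noise needs a time $R^{2/3}$ to displace a particle sideways by $R$, and meanwhile it turns the velocity by $R^{1/3}$. A kick much smaller than $R^{1/3}$ can therefore be spread over a time $R^{2/3}$. This changes the position by much less than $R$, and the spread kick is small compared with the noise. The condition $(NR^{d-1})^{-1}\ll R^{1/3}$ is exactly $\beta<\frac3{3d-2}$. We call \emph{shadows} the trajectories with spread kicks. They have almost the same encounters as the true particles, and a small group of shadows has almost the law of independent free particles. This allows us to bound the kicks, and hence to keep the shadows close. The argument only uses that the pair force is Lipschitz in the two velocities and vanishes when they coincide.

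We now comment on related works. Moderate interaction limits go back to Oelschl\"ager~\cite{Oel}; see also~\cite{JM}. For kinetic models, Diez~\cite{Diez} treats alignment by jumps. Wang, Zhuang and Huang~\cite{WZH} treat Vlasov equations with local alignment, and Hao, Jabir, Menozzi, R\"ockner and Zhang~\cite{HJMRZ} treat singular kinetic McKean--Vlasov equations. In these works each particle has a diverging number of neighbours, and to our knowledge none of them covers the limit from~\eqref{eq-SDE} to~\eqref{eq-VFP}. Cut-offs below the interparticle distance have been reached for the Vlasov--Poisson system by Feistl-Held and Pickl~\cite{FP}, who also exploit the short duration of encounters. There the limiting force is nonlocal, and close encounters are an error term. Here they produce the whole force.

Several ingredients of the proof are borrowed. Estimating a smoothed empirical measure through its Duhamel formula is the semigroup approach of~\cite{FLO,HJMRZ}. Girsanov transforms acting on a few particles only are used in~\cite{JTT}, and couplings by change of measure for kinetic diffusions in~\cite{GW}. Our bounds on the free transition kernel rest on the integration by parts formula of Kusuoka~\cite{Kusuoka}, and on the commutator identities of~\cite{BF}.

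The paper is organised as follows. Section~\ref{sec-pde} collects the properties of the free motion and of~\eqref{eq-VFP} in $L^\infty$. In Section~\ref{sec-shadows} we construct the shadows and bound the kicks. In Section~\ref{sec-consistency} we show that a smoothed empirical measure is an approximate solution as long as it stays bounded. The main results are proved in Section~\ref{sec-proofs}, and the kernel bounds in Appendix~\ref{sec-appendix}.

\subsection{Notation and formulas on the sphere}
Following~\cite{BF}, we use the vector fields
\[\op A_{ab}=v_a\partial_{v_b}-v_b\partial_{v_a},\qquad \op S_{ab}=v_a\partial_{x_b}-v_b\partial_{x_a},\qquad \op T=v\cdot\nabla_x .\]
They satisfy $\Delta_v=\sum_{a<b}\op A_{ab}^2$ and
\begin{equation}\label{eq-brackets}
[\op A_{ab},\op T]=\op S_{ab},\qquad\sum_{a<b}[\op A_{ab},\op S_{ab}]=-(d-1)\op T,
\end{equation}
as well as
\begin{equation}\label{eq-span}
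(\nabla_v)_b=\sum_av_a\op A_{ab},\qquad (P_{v^\perp}\nabla_x)_b=\sum_av_a\op S_{ab},\qquad\nabla_x=P_{v^\perp}\nabla_x+v\,\op T .
\end{equation}
We regard $\nabla_v\phi$ as a vector of $\R^d$ orthogonal to $v$. We recall from~\cite[Section 3]{BF} that
\begin{equation}\label{eq-J-Poincare}
d(d-1)|\J[\phi]|^2\le\|\nabla_v\phi\|_{L^2(\S)}^2 .
\end{equation}

Since only the law of~\eqref{eq-SDE} matters, we may realize the noise by random rotations. From now on, $B_i=\sum_{a<b}B_i^{ab}(e_be_a^\top-e_ae_b^\top)$, where the $B_i^{ab}$ are independent standard Brownian motions in a filtration $(\mathcal F_t)$, and
\begin{equation}\label{eq-SDE-rot}
\mathrm dV_i=F_i\dd t+\sqrt2\,(\circ\,\mathrm dB_i)V_i .
\end{equation}
The generator is unchanged. We write $X_{ij}=X_i-X_j$ and $V_{ij}=V_i-V_j$. Note that $|P_{V_i^\perp}V_j|\le|V_{ij}|$.

\section{The limit equation in \texorpdfstring{$L^\infty$}{L-infinity}: smoothing and stability}\label{sec-pde}

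\subsection{The kinetic Brownian motion}
A \emph{free particle} is a diffusion with generator $\op T+\Delta_v$. We denote its semigroup by $\op P_t$ and its transition density by $p_t(z,y)$. This density has integral one in each variable. The adjoint $\op P_t^*$ is conjugate to $\op P_t$ by the flip $v\mapsto-v$.

We give $\op A_{ab}$, $\op S_{ab}$ and $\op T$ the weights $\frac12$, $\frac32$ and $2$. The following lemma is proved in Appendix~\ref{sec-appendix}.

\begin{lemma}\label{lem-kernel}
The density $p_t$ is smooth. Let $T_0>0$ and $\nu>0$, and let $\op W$ be a product of the above fields, of total weight $\alpha$, acting on the variable $z$. Then, for $0<t\le T_0$,
\begin{align}
\|\op W\op P_t\phi\|_\infty&\le Ct^{-\alpha}\|\phi\|_\infty,\label{eq-K1}\\
|\op Wp_t(z,y)|&\le Ct^{-\alpha-\nu}\big(p_t(z,y)+1\big),\label{eq-K2}\\
p_t(z,y)&\le Ct^{-2d-\nu}.\label{eq-K3}
\end{align}
\end{lemma}

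For a bounded $G:\Omega\to\R^d$, we set $\op Q_tG(y)=\int_\Omega G(z)\cdot\nabla_vp_t(z,y)\dd z$. Then $\op Q_{t+s}=\op P_s^*\op Q_t$. By~\eqref{eq-span} and Lemma~\ref{lem-kernel}, for $t\le T_0$,
\begin{equation}\label{eq-Q}
\|\op Q_tG\|_\infty\le Ct^{-\frac23}\|G\|_\infty,\qquad\|\nabla_{x,v}\op P_t^*\phi\|_\infty\le Ct^{-2}\|\phi\|_\infty .
\end{equation}
Testing~\eqref{eq-VFP} against $\op P_{t-s}\phi$ shows that its bounded weak solutions, constructed in~\cite{BM,BF}, are the bounded solutions of
\begin{equation}\label{eq-mild}
f_t=\op P_t^*f^0+\int_0^t\op Q_{t-s}\big(f_s\,\J[f_s]\big)\dd s .
\end{equation}
By~\eqref{eq-Q} and the contraction principle, \eqref{eq-mild} has a unique maximal solution, which continues as long as it is bounded. Its mass is conserved.

\subsection{Approximate solutions}

\begin{definition}
A bounded function $g$ on $[0,T]\times\Omega$ is an $\varepsilon$-approximate solution if, for all $t\le T$,
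\[\Big\|g_t-\op P_t^*g_0-\int_0^t\op Q_{t-s}\big(g_s\,K_R*\J[g_s]\big)\dd s\Big\|_\infty\le\varepsilon .\]
\end{definition}

\begin{lemma}\label{lem-stability}
Let $T\le T_0$. Let $f$ be a solution and $g$ an $\varepsilon$-approximate solution on $[0,T]$, with $g_0=f_0$. Assume that $\|f_t\|_\infty\le M$ and $\|g_t\|_\infty\le M$ for $t<T$. Then
\[\sup_{t\le T}\|g_t-f_t\|_\infty\le C(\varepsilon+R^{\frac18}),\]
where $C$ depends only on $d$, $M$ and $T_0$.
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem-stability}}]
By~\eqref{eq-Q} and interpolation, $\op P_t^*$ maps $L^\infty$ to $C^{1/8}$ with norm at most $Ct^{-1/4}$. Hence $\op Q_t=\op P_{t/2}^*\op Q_{t/2}$ does so with norm at most $Ct^{-11/12}$. Formula~\eqref{eq-mild} gives $\|f_t\|_{C^{1/8}}\le Ct^{-1/4}$, so that
\[\|K_R*\J[f_t]-\J[f_t]\|_\infty\le CR^{\frac18}t^{-\frac14}.\]
The bounded function $u(t)=\|g_t-f_t\|_\infty$ therefore satisfies
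\[u(t)\le\varepsilon+C\int_0^t(t-s)^{-\frac23}\big(u(s)+R^{\frac18}s^{-\frac14}\big)\dd s .\]
We conclude by Gr\"onwall's lemma for integrable kernels.
\end{proof}

\subsection{Contraction near the disordered state}
The next lemma is an $L^\infty$ counterpart of the stability theorem of~\cite{BF} on the torus, and relies on the same dissipation.

\begin{lemma}\label{lem-contraction}
Let $\rho<d$. There are $\eta>0$, $T_1\ge1$ and $C$ with the following property. If $f^0$ and $\wt f^0$ have mass $\rho$ and are within $\eta$ of $\rho$ in $L^\infty$, the corresponding solutions exist on $[0,T_1+1]$ and are bounded there by $\rho+1$. Moreover,
\[\|f_t-\wt f_t\|_\infty\le\begin{cases}C\|f^0-\wt f^0\|_\infty&\text{for }t\le T_1+1,\\ \frac12\|f^0-\wt f^0\|_\infty&\text{for }T_1\le t\le T_1+1.\end{cases}\]
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem-contraction}}]
Let $\op L_t$ be the semigroup of the linearized equation
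\[u_t=\op P_t^*u_0+\rho\int_0^t\op Q_{t-s}\J[u_s]\dd s,\]
acting on bounded complex functions with zero mean. By~\eqref{eq-Q}, for small $h>0$ the operator $\op L_1$ is the sum of an operator with values in Lipschitz functions and of the contribution of $s\in[1-h,1]$, whose norm is $O(h^{1/3})$. Hence $\op L_1$ is compact.

Suppose that $\op L_1$ has an eigenvalue of modulus at least one. Since $\op L_1$ commutes with translations, there is an eigenfunction of the form $e^{2i\pi k\cdot x}\phi_0(v)$. Its evolution is given by
\[\partial_t\phi+2i\pi(k\cdot v)\phi=\Delta_v\phi+\rho(d-1)\,v\cdot\J[\phi].\]
By~\eqref{eq-J-Poincare}, we have $\frac12\frac{\mathrm d}{\mathrm dt}\|\phi\|_2^2\le-(1-\frac\rho d)\|\nabla_v\phi\|_2^2$. As $\|\phi_1\|_2\ge\|\phi_0\|_2$, the function $\phi_t$ is constant in $v$ for $0<t<1$. The equation then forces $k=0$ or $\phi=0$, and the zero mean gives $\phi=0$ in both cases. This is a contradiction.

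The spectral radius of $\op L_1$ is thus less than one, and we can fix $T_1\ge1$ such that $\|\op L_t\|\le\frac14$ for $t\ge T_1$. For small $\eta$, Gr\"onwall's lemma in~\eqref{eq-mild} gives the following bounds on $[0,T_1+1]$. Both solutions stay within $C\eta$ of $\rho$, their difference $u$ satisfies $\|u_t\|_\infty\le C\|u_0\|_\infty$, and $\|u_t-\op L_tu_0\|_\infty\le C\eta\|u_0\|_\infty$. It remains to take $\eta$ small enough.
\end{proof}

Taking $\wt f=\rho$ and iterating, we see that $\|f^0-\rho\|_\infty\le\eta$ implies global existence and $\|f_t-\rho\|_\infty\to0$.

\section{Shadow particles and control of the kicks}\label{sec-shadows}

\subsection{Scales and forecast}
Let $\delta=1-\beta(d-\frac23)$, which is positive by assumption, and let $\kappa=\min(\beta,\delta)/(100d)$. We set
\[\omega=N^{-\frac\beta3},\qquad\Lambda=N^\kappa,\qquad\zeta=\Lambda^{-3},\qquad\sigma=\Lambda^{-4}\omega .\]
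Thus $R\ge\omega^3$. Kicks will be spread over a time $\omega^2$, and time will be cut into windows of length $\sigma$. Since $N\omega^{3d-2}=N^\delta$ and $3d-2\ge2d$, we have
\begin{equation}\label{eq-scales}
\omega\le\Lambda^{-60},\qquad\frac1{N\sigma^{2d}}\le\Lambda^{-90d},\qquad\frac1{NR^{d-1}}\le\Lambda^{-90d}\sigma .
\end{equation}
We also have $\frac1N\le\omega^2\le\sigma$. We use Lemma~\ref{lem-kernel} with $\nu=\kappa$, so that $t^{-\nu}\le\Lambda$ for $t\ge\frac1N$.

In this section and the next, $M\ge\|f^0\|_\infty$ and $T_0\ge1$ are fixed. Constants $C$ may depend on $M$, $T_0$, $d$, $\beta$, $\rho$ and $K$, but not on $N$ or $R$. The integer $N$ is always assumed to be large enough in terms of the same quantities.

Let $t_n=n\sigma$ and $I_n=[t_n,t_{n+1}]$. We study the window $I_n$ with the information available one window earlier. For $n\ge1$, we set $s_n=t_{n-1}$ and $\mathcal G_n=\mathcal F_{s_n}$. For $n=0$, we set $s_0=0$ and let $\mathcal G_0$ be trivial. We write $\P_n$ and $\E_n$ for conditioning on $\mathcal G_n$.

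\begin{definition}
The \emph{forecast} is the random function given, for $t_n\le t<t_{n+1}$, by
\[g_t=\op P_{t-s_n}^*\mu_{s_n}\quad\text{if }n\ge1,\qquad g_t=\op P_t^*f^0\quad\text{if }n=0 .\]
We denote by $\mathcal A_n\in\mathcal G_n$ the event $\{\|g_{t_n}\|_\infty\le M\}$.
\end{definition}

The forecast has mass $\rho$. On $\mathcal A_n$, it is bounded by $M$ on the whole of $[t_n,t_{n+1})$.

Let $\P_n^0$, with expectation $\E_n^0$, be the law of $N$ independent free particles on $[s_n,t_{n+1}]$. They start from the points $Z_i(s_n)$ if $n\ge1$, and from the law $f^0/\rho$ if $n=0$. For $t_n\le t<t_{n+1}$, their densities $q_j(t)$ satisfy, by~\eqref{eq-K3},
\begin{equation}\label{eq-qj}
\frac\rho N\sum_jq_j(t)=g_t,\qquad\|q_j(t)\|_\infty\le C\Lambda\sigma^{-2d}.
\end{equation}

\subsection{Construction of the shadows}
Fix $n$. Let $O_i$ be the rotation which solves $\mathrm dO_i=\sqrt2(\circ\,\mathrm dB_i)O_i$ with $O_i(s_n)=\mathrm{Id}$. By~\eqref{eq-SDE-rot}, the path $O_i^\top V_i$ is Lipschitz, with derivative $O_i^\top F_i$. Let $\tau_i$ be the first time at which $\int_{s_n}^t|F_i|\dd s=\zeta\omega$. Let $U_i$ be the path $O_i^\top V_i$ stopped at $\tau_i$, and extended by a constant before $s_n$. Its length is at most $\zeta\omega$.

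\begin{definition}
The \emph{shadow} $\wt Z_i=(\wt X_i,\wt V_i)$ of particle $i$ for the window $I_n$ is defined on $[s_n,t_{n+1}]$ by
\[\overline U_i(t)=\frac1{\omega^2}\int_{t-\omega^2}^tU_i(s)\dd s,\qquad\wt V_i=O_i\frac{\overline U_i}{|\overline U_i|},\qquad\wt X_i(t)=X_i(s_n)+\int_{s_n}^t\wt V_i\dd s .\]
\end{definition}

Because of the stopping, the shadows are well defined and adapted whatever the true particles do.

\begin{lemma}\label{lem-shadow}
The shadows have the following properties.
\begin{enumerate}[label=(\roman*)]
\item For $t\le\tau_i$, we have $|V_i-\wt V_i|\le2\zeta\omega$ and $|X_i-\wt X_i|\le2\zeta\omega^3\le2\zeta R$.
\item Let $\Phi$ be a function of the paths of $k$ given particles, with values in $[0,1]$, possibly depending on $\mathcal G_n$. Then
\[\E_n\Phi(\wt Z)\le e^{2k\Lambda\zeta}\,\E_n^0\Phi+e^{-k\Lambda/2},\]
and the same inequality holds with $\E_n\Phi(\wt Z)$ and $\E_n^0\Phi$ exchanged.
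\end{enumerate}
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem-shadow}}]
We have $|U_i-\overline U_i|(t)\le\int_{t-\omega^2}^t|\dot U_i|\dd s$. This quantity is at most $\zeta\omega$, and its time integral is at most $\zeta\omega^3$. Since $|U_i|=1$, normalizing $\overline U_i$ at most doubles its distance to $U_i$. This proves (i).

The shadow solves~\eqref{eq-SDE-rot} with the tangent force $\wt F_i=O_i\frac{\mathrm d}{\mathrm dt}(\overline U_i/|\overline U_i|)$. As $|\overline U_i|\ge\frac12$, we have $|\wt F_i(t)|\le2\omega^{-2}\int_{t-\omega^2}^t|\dot U_i|\dd s$. Hence $\sup|\wt F_i|\le2\zeta/\omega$ and $\int|\wt F_i|\dd t\le2\zeta\omega$, and so
\begin{equation}\label{eq-cost}
\int_{s_n}^{t_{n+1}}|\wt F_i|^2\dd t\le4\zeta^2 .
\end{equation}
In other words, the shadow solves the equation without force, driven by
\[\wt B_i=B_i+\frac1{\sqrt2}\int_{s_n}^t\big(\wt F_i\wt V_i^\top-\wt V_i\wt F_i^\top\big)\dd s .\]
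The coordinates of the matrix in the integral have Euclidean norm $|\wt F_i|$.

We apply Girsanov's theorem to the $k$ chosen particles only. It gives a probability $\mathbb Q$, equal to $\P$ on $\mathcal F_{s_n}$, under which these $\wt B_i$ are independent Brownian motions. Under $\mathbb Q$ and given $\mathcal G_n$, the $k$ shadows are therefore distributed as under $\P_n^0$.

Each of the densities $\mathrm d\P/\mathrm d\mathbb Q$ and $\mathrm d\mathbb Q/\mathrm d\P$ is, under its reference measure, the stochastic exponential of a martingale whose bracket is at most $2k\zeta^2$, by~\eqref{eq-cost}. Its conditional $L^q$ norm is thus at most $e^{qk\zeta^2}$. H\"older's inequality with $q=1/\zeta$ gives
\[\E_n\Phi(\wt Z)\le e^{k\zeta}\big(\E_n^0\Phi\big)^{1-\zeta},\]
and the symmetric inequality. We obtain (ii) by distinguishing whether the expectation on the right is larger or smaller than $e^{-k\Lambda}$.
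\end{proof}

For a function $\Phi$ of two paths with $|\Phi|\le1$, applying (ii) to its positive and negative parts gives
\begin{equation}\label{eq-two}
\big|\E_n\Phi(\wt Z)-\E_n^0\Phi\big|\le C\Lambda\zeta\,\E_n^0|\Phi|+Ce^{-\Lambda}.
\end{equation}

We cannot compare all the shadows with free particles at once. To bound sums over all particles, groups of about $\Lambda$ of them are enough.

\begin{lemma}\label{lem-tails}
Fix $i$. For $j\ne i$, let $Y_j$ be a function of the paths of particles $i$ and $j$, with values in $[0,b]$. Let $\xi\ge\Lambda b$, and assume that $\sum_j\E_n^0Y_j(\gamma,\cdot)\le\xi$ for every fixed path $\gamma$. Then
\[\P_n\Big(\sum_jY_j(\wt Z_i,\wt Z_j)\ge12\xi\Big)\le e^{-\Lambda}.\]
The same holds for a sum over all $j$ of functions of the path $j$ alone.
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem-tails}}]
Let $k=\lceil\Lambda\rceil$, and let $\Pi$ be the sum of the products $Y_{j_1}\cdots Y_{j_k}$ over ordered $k$-tuples of distinct indices. Under $\P_n^0$ the $Y_j$ are independent given the path $i$, so $\E_n^0\Pi\le\xi^k$. Each product involves at most $k+1$ particles, and Lemma~\ref{lem-shadow} yields
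\[\E_n\Pi\le e^{2(k+1)\Lambda\zeta}\xi^k+(Nb)^ke^{-k\Lambda/2}\le(3\xi)^k .\]
If $\sum_jY_j\ge12\xi$, then $\Pi\ge(12\xi-kb)^k\ge(10\xi)^k$. By Markov's inequality, this has probability at most $(\frac3{10})^k\le e^{-\Lambda}$.
\end{proof}

\subsection{The encounter of two free particles}
We next bound the total kick that one particle can receive from another. The delicate case is that of almost parallel velocities.

\begin{lemma}\label{lem-pair}
For two independent free particles with arbitrary starting points, let
\[\Gamma=\int_0^{2\sigma}\one_{\{|X_{12}|\le2R\}}\big(|V_{12}|+\omega\big)\dd t .\]
Then $\P(\Gamma>\Lambda^{2d+4}R)\le e^{-\Lambda}$.
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem-pair}}]
It suffices to prove that $\E\Gamma\le\Lambda^{2d+2}R$ for all starting points. Indeed, the Markov property then gives $\E\Gamma^k\le k!\,(\Lambda^{2d+2}R)^k$ for all $k$, as in Khasminskii's lemma. Hence $\E\exp\big(\Gamma/(2\Lambda^{2d+2}R)\big)\le2$, which implies the result.

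Let $\lambda(t)=\Lambda\max(\sqrt t,\omega)$, and let $\mathcal E$ be the event that $|V_i(t)-V_i(0)|\le\lambda(t)$ for $i=1,2$ and all $t\le2\sigma$. The velocity is the sum of a martingale with bracket at most $Ct$ and of a bounded drift. The exponential martingale inequality at dyadic times gives $\P(\mathcal E^c)\le e^{-\Lambda}$, so that $\mathcal E^c$ contributes less than $R$ to $\E\Gamma$. We now work on $\mathcal E$, and set $w=|V_{12}(0)|$. The displacements are small, so we may argue as in $\R^d$.

On the initial time interval where $4\lambda(t)\le w$, which may be empty, $V_{12}$ stays within $\frac w2$ of its initial value. The particles then spend a time at most $8R/w$ within distance $2R$. This interval contributes at most $CR$ to $\Gamma$.

At all other times, $|V_{12}|+\omega\le7\lambda(t)$. Those with $t\le\omega^2$ contribute at most $7\Lambda\omega^3\le7\Lambda R$. Let now $t\ge\omega^2$, and let $(x,v)$ be the starting point of the first particle. On $\mathcal E$, since $1-v\cdot V_1=\frac12|V_1-v|^2$, we have
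\[|V_1(t)-v|\le\lambda(t),\qquad|P_{v^\perp}(X_1(t)-x)|\le t\lambda(t),\qquad|v\cdot(X_1(t)-x)-t|\le t\lambda(t)^2 .\]
Given $X_2(t)$, the condition $|X_{12}(t)|\le2R$ also confines one of the $d-1$ transverse coordinates of $X_1(t)$ to an interval of length $4R$. So $Z_1(t)$ must lie in a set of measure at most
\[C\lambda^{d-1}\,(t\lambda)^{d-2}\,R\;t\lambda^2=C\Lambda^{2d-1}R\,t^{2d-\frac32}.\]
By~\eqref{eq-K3}, this has probability at most $C\Lambda^{2d}Rt^{-3/2}$. Multiplying by $7\lambda(t)$ and integrating, we find that these times contribute at most $C\Lambda^{2d+1}R\log N$ to $\E\Gamma$.
\end{proof}

\subsection{The shadows stay close to the particles}
We fix a function $H$ on $\R^d$ such that
\begin{equation}\label{eq-H}
\begin{gathered}
\zeta\one_{\{|x|\le2\}}\le H(x)\le C\one_{\{|x|\le2\}},\qquad\int H\dd x\le C\zeta,\\
|K(x+h)-K(x)|\le H(x)\quad\text{for }|h|\le4\zeta .
\end{gathered}
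\end{equation}
For a Lipschitz kernel, we take $H=C\zeta\one_{\{|x|\le2\}}$. For the indicator kernel, we add $C\one_{\{||x|-1|\le4\zeta\}}$. With $H_R=R^{-d}H(\cdot/R)$, we define
\[Y_{ij}=\frac\rho N\int_{I_n}H_R(\wt X_{ij})\big(|\wt V_{ij}|+\omega\big)\dd t .\]

\begin{proposition}\label{prop-kicks}
There is a constant $C_0$ such that the events $\mathcal B_n=\{\max_i\sum_{j\ne i}Y_{ij}\le C_0\zeta\sigma\}$ have the following properties.
\begin{enumerate}[label=(\roman*)]
\item On $\mathcal A_n$, we have $\P_n(\mathcal B_n^c)\le CN^2e^{-\Lambda}$.
\item On $\mathcal B_0\cap\dots\cap\mathcal B_n$, we have $\int_{I_n}|F_i|\dd t<\frac12\zeta\omega$ and $\tau_i>t_{n+1}$ for all $i$, where the $\tau_i$ are the stopping times of the window $I_n$.
\end{enumerate}
\end{proposition}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop-kicks}}]
By Lemmas~\ref{lem-pair} and~\ref{lem-shadow}, outside an event of conditional probability $CN^2e^{-\Lambda}$, all the $Y_{ij}$ are at most
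\[b=\frac{C\Lambda^{2d+4}}{NR^{d-1}} .\]
By~\eqref{eq-scales}, $\Lambda b\le\zeta\sigma$. On $\mathcal A_n$, for any fixed path of particle $i$, \eqref{eq-qj} shows that the sum over $j$ of the free expectations of $Y_{ij}$ is at most $3M\sigma\int H\dd x\le C\zeta\sigma$. We apply Lemma~\ref{lem-tails} to $\min(Y_{ij},b)$ for each $i$, and obtain (i).

We prove (ii) by induction on $n$. Let $\tau=\min(t_{n+1},\tau_1,\dots,\tau_N)$. If $n\ge1$, the induction hypothesis gives $\int_{s_n}^{t_n}|F_i|\dd t<\frac12\zeta\omega$, so that $\tau>t_n$. Up to time $\tau$, Lemma~\ref{lem-shadow}(i) and~\eqref{eq-H} give
\[K_R(X_{ij})\,|V_{ij}|\le C\zeta^{-1}H_R(\wt X_{ij})\big(|\wt V_{ij}|+\omega\big).\]
On $\mathcal B_n$, it follows that for every $i$
\[\int_{t_n}^\tau|F_i|\dd t\le CC_0\sigma<\tfrac12\Lambda\sigma=\tfrac12\zeta\omega .\]
Thus $\int_{s_n}^\tau|F_i|\dd t<\zeta\omega$ for every $i$. No $\tau_i$ can then be equal to $\tau$, and (ii) follows.
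\end{proof}

\section{The forecast is an approximate solution}\label{sec-consistency}

The following proposition contains all that we need to know about the particle system.

\begin{proposition}\label{prop-consistency}
With probability at least $1-e^{-\Lambda/3}$, the following holds for every $1\le n\le e^{\Lambda/2}$ such that $\mathcal A_0,\dots,\mathcal A_{n-1}$ occur.
\begin{enumerate}[label=(\roman*)]
\item For every $m<n$ with $t_n-t_m\le T_0$, the function $t\mapsto g_{t_m+t}$ is a $C\Lambda^{-1}$-approximate solution on $[0,t_n-t_m]$.
\item For every $t<t_n$, we have $\|\mu_t-g_t\|_\BL\le C\Lambda^{-1}$.
\end{enumerate}
\end{proposition}

The rest of the section is devoted to its proof. By Proposition~\ref{prop-kicks}(i), outside an event of probability $CN^2e^{-\Lambda/2}$, the event $\mathcal A_l$ implies $\mathcal B_l$ for all $l\le e^{\Lambda/2}$. We discard this exceptional event once and for all.

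\subsection{Duhamel formula along the particles}
We fix $m<n$ as in (i), and a point $y\in\Omega$. Let
\[\psi_s=p_{t_n-s}(\cdot,y),\qquad\overline\psi_s=\psi_s+1 .\]
Below, the index $l$ runs from $\max(m-1,0)$ to $n-2$, and $h_l=t_n-t_{l+1}\ge\sigma$. For $s\in I_l$ we have $h_l\le t_n-s\le2h_l$. Moreover,
\[\sum_l\sigma h_l^{-\frac12}\le C,\qquad\sum_l\sigma h_l^{-1}\le C\log N .\]

We have $g_{t_n}(y)=\langle\mu_{t_{n-1}},\psi_{t_{n-1}}\rangle$, and $\psi$ solves the backward free equation. It\^o's formula therefore gives
\begin{equation}\label{eq-Ito}
g_{t_n}(y)-\op P_{t_n-t_m}^*g_{t_m}(y)=\one_{\{m=0\}}\langle\mu_0-f^0,\psi_0\rangle+\mathcal M+\sum_lD_l .
\end{equation}
Here $\mathcal M$ is the final value of a continuous martingale, with bracket
\[\langle\mathcal M\rangle=\frac{2\rho^2}{N^2}\sum_l\sum_i\int_{I_l}|\nabla_v\psi_s(Z_i)|^2\dd s,\]
and, since $\nabla_v\psi_s(Z_i)$ is orthogonal to $V_i$,
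\[D_l=\frac{\rho^2}{N^2}\sum_{i\ne j}\int_{I_l}K_R(X_{ij})\,(V_j-V_i)\cdot\nabla_v\psi_s(Z_i)\dd s .\]
We denote by $\wt D_l$ the same expression computed with the shadows of the window $I_l$. Our aim is to replace $D_l$ by
\[\overline D_l=\int_{I_l}\op Q_{t_n-s}\big(g_s\,K_R*\J[g_s]\big)(y)\dd s .\]

\subsection{Bounds on the test function}
For $s\in I_l$, Lemma~\ref{lem-kernel} and~\eqref{eq-span} give
\begin{equation}\label{eq-psi}
\overline\psi_s\le C\Lambda\sigma^{-2d},\qquad|\nabla_v\psi_s|\le C\Lambda h_l^{-\frac12}\overline\psi_s .
\end{equation}
In the same way, $|\nabla_x\psi_s|$, $|\nabla_v\nabla_v\psi_s|$ and $|\nabla_x\nabla_v\psi_s|$ are bounded by $C\Lambda\overline\psi_s$ times $h_l^{-2}$, $h_l^{-1}$ and $h_l^{-5/2}$ respectively.

Let $z$ and $\wt z$ satisfy $|v-\wt v|\le2\zeta\omega$ and $|x-\wt x|\le2\zeta\omega^3$. By~\eqref{eq-scales}, we have $\Lambda(\omega\sigma^{-1/2}+\omega^3\sigma^{-2})\le1$. Integrating the derivatives of $\log\overline\psi_s$, and then those of $\nabla_v\psi_s$, along a geodesic from $\wt z$ to $z$, we get
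\begin{equation}\label{eq-Harnack}
\overline\psi_s(z)\le2\overline\psi_s(\wt z),\qquad|\nabla_v\psi_s(z)-\nabla_v\psi_s(\wt z)|\le C\zeta h_l^{-\frac12}\overline\psi_s(\wt z).
\end{equation}

We also need to bound the mass which the test function sees. Let
\[\Sigma_l=\frac\rho N\sum_i\sup_{s\in I_l}\overline\psi_s(\wt Z_i(s)),\qquad\mathcal C_l=\{\Sigma_l\le\Lambda\}.\]

\begin{lemma}\label{lem-mass}
On $\mathcal A_l$, we have $\P_l(\mathcal C_l^c)\le e^{-\Lambda}$.
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem-mass}}]
Under $\P_l^0$, the process $\overline\psi_s(Z_i(s))$ is a martingale with values in $[1,N^C]$. Integrating Doob's maximal inequality over this range of levels, we see that the expectation of its supremum is at most $C\log N$ times its mean. On $\mathcal A_l$, \eqref{eq-qj} then gives
\[\E_l^0\Sigma_l\le C\log N\int_\Omega g_{t_l}\overline\psi_{t_l}\dd z\le C\log N .\]
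By~\eqref{eq-psi} and~\eqref{eq-scales}, each term of $\Sigma_l$ is at most $\Lambda^{-1}$. We apply Lemma~\ref{lem-tails} with $\xi=C\log N$.
\end{proof}

Let $\mathcal H$ be the event that $\mathcal A_k$ and $\mathcal B_k$ occur for all $k<n$, and that all the $\mathcal C_l$ occur. On $\mathcal H$, Proposition~\ref{prop-kicks}(ii) shows that the bounds of Lemma~\ref{lem-shadow}(i) hold throughout each window.

\subsection{The fluctuation terms}
The quantity $\langle\mu_0,\psi_0\rangle$ is a sum of independent nonnegative variables. They are bounded by $C\Lambda/(N\sigma^{2d})$, and their total mean is $\langle f^0,\psi_0\rangle\le M$. By Bernstein's inequality and~\eqref{eq-scales},
\begin{equation}\label{eq-sampling}
\P\big(|\langle\mu_0-f^0,\psi_0\rangle|>\Lambda^{-1}\big)\le e^{-\Lambda}.
\end{equation}
On $\mathcal H$, the bounds~\eqref{eq-psi} and~\eqref{eq-Harnack} give
\[\langle\mathcal M\rangle\le\frac CN\sum_l\sigma\,\Lambda^2h_l^{-1}\,\Lambda\sigma^{-2d}\,\Sigma_l\le\frac{C\Lambda^4\log N}{N\sigma^{2d}}\le\Lambda^{-4}.\]
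The exponential martingale inequality yields
\begin{equation}\label{eq-martingale}
\P\big(\{|\mathcal M|>\Lambda^{-1}\}\cap\mathcal H\big)\le e^{-\Lambda}.
\end{equation}

\subsection{The alignment term}

\begin{lemma}\label{lem-alignment}
There is an event of probability at most $e^{-\Lambda}$ outside which, on $\mathcal H$,
\[\Big|\sum_l(D_l-\overline D_l)\Big|\le C\Lambda^{-1}.\]
\end{lemma}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem-alignment}}]
We first replace the particles by their shadows. On $\mathcal H$, we have $|X_{ij}-\wt X_{ij}|\le4\zeta R$ and $|V_{ij}-\wt V_{ij}|\le4\zeta\omega$. We change the three factors of the integrand of $D_l$ one at a time, and use~\eqref{eq-H}, \eqref{eq-psi}, \eqref{eq-Harnack} and the inequality $\zeta K\le CH$. The integrands of $D_l$ and $\wt D_l$ are then seen to differ by at most
\[C\Lambda h_l^{-\frac12}\,H_R(\wt X_{ij})\big(|\wt V_{ij}|+\omega\big)\,\overline\psi_s(\wt Z_i).\]
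Summing first over $j$ and then over $i$, we get on $\mathcal H$
\begin{equation}\label{eq-replace}
|D_l-\wt D_l|\le C\Lambda h_l^{-\frac12}\,\Sigma_l\,\max_i\sum_{j\ne i}Y_{ij}\le C\Lambda^2\zeta\,\sigma h_l^{-\frac12}.
\end{equation}
The same computation with $K\le C\zeta^{-1}H$ shows that, on $\mathcal B_l\cap\mathcal C_l$,
\begin{equation}\label{eq-increment}
|\wt D_l|\le b_l:=C\Lambda^2\sigma h_l^{-\frac12}.
\end{equation}

Next we compute the conditional mean of $\wt D_l$ on $\mathcal A_l$. For free particles, the term $(i,j)$ has expectation
\[\frac{\rho^2}{N^2}\int_{I_l}\int_\Omega q_i\,\big(K_R*\J[q_j]\big)\cdot\nabla_v\psi_s\dd z\dd s .\]
By~\eqref{eq-qj}, the sum of these expressions over all pairs, including $i=j$, is $\overline D_l$. By~\eqref{eq-psi}, we have $\int_{I_l}\|\nabla_v\psi_s\|_1\dd s\le C\Lambda\sigma h_l^{-1/2}$. The diagonal terms therefore contribute at most
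\[\frac{C\Lambda}{N\sigma^{2d}}\,M\,\Lambda\sigma h_l^{-\frac12}\le\Lambda^{-1}\sigma h_l^{-\frac12}.\]
Similarly, the free expectations of the absolute values of the terms $(i,j)$ add up to at most $CM^2\Lambda\sigma h_l^{-1/2}$. Each term is bounded by $N^C$, so we can apply~\eqref{eq-two} to it after normalization. On $\mathcal A_l$, this gives
\begin{equation}\label{eq-mean}
|\E_l\wt D_l-\overline D_l|\le C\big(\Lambda^2\zeta+\Lambda^{-1}\big)\sigma h_l^{-\frac12}+N^Ce^{-\Lambda}.
\end{equation}

It remains to compare $\wt D_l$ with its conditional mean. Let $\widehat D_l=\wt D_l\one_{\mathcal A_l\cap\mathcal B_l\cap\mathcal C_l}$. On $\mathcal H$ we have $\widehat D_l=\wt D_l$. On $\mathcal A_l$, Proposition~\ref{prop-kicks}(i) and Lemma~\ref{lem-mass} give
\[|\E_l\widehat D_l-\E_l\wt D_l|\le N^Ce^{-\Lambda}.\]
The variable $\widehat D_l$ is measurable with respect to $\mathcal F_{t_{l+1}}=\mathcal G_{l+2}$. The variables $\widehat D_l-\E_l\widehat D_l$ with even $l$ thus form a martingale difference sequence, and so do those with odd $l$. By~\eqref{eq-increment} they are bounded by $2b_l$, and
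\[\sum_lb_l^2\le C\Lambda^4\sigma\log N\le\Lambda^{-4}.\]
By Azuma's inequality, $|\sum_l(\widehat D_l-\E_l\widehat D_l)|\le2\Lambda^{-1}$ outside an event of probability $4e^{-\Lambda^2/8}\le e^{-\Lambda}$. We add~\eqref{eq-replace} and~\eqref{eq-mean}, and use $\Lambda^2\zeta=\Lambda^{-1}$ and $\sum_l\sigma h_l^{-1/2}\le C$.
\end{proof}

\subsection{End of the proof of Proposition~\ref{prop-consistency}}
We combine~\eqref{eq-Ito}, \eqref{eq-sampling}, \eqref{eq-martingale} and Lemmas~\ref{lem-mass} and~\ref{lem-alignment}. For fixed $(m,n,y)$, outside an event of probability $N^Ce^{-\Lambda}$, the events $\mathcal A_0,\dots,\mathcal A_{n-1}$ imply
\begin{equation}\label{eq-pointwise}
\Big|g_{t_n}(y)-\op P_{t_n-t_m}^*g_{t_m}(y)-\sum_l\overline D_l\Big|\le C\Lambda^{-1}.
\end{equation}
As a function of $y$, each term is the image under $\op P_{\sigma/2}^*$ of a function bounded by $N^C$. By~\eqref{eq-Q}, it is $N^C$-Lipschitz, so it is enough to have~\eqref{eq-pointwise} on a net of polynomial size. There are at most $N^Ce^{\Lambda/2}$ pairs $(m,n)$. Hence~\eqref{eq-pointwise} holds for all $(m,n,y)$, outside an event of probability $N^Ce^{-\Lambda/2}$.

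The sum $\sum_l\overline D_l$ is the Duhamel integral over $[s_m,t_{n-1}]$. By~\eqref{eq-Q}, it differs from the integral over $[t_m,t_n]$ by at most $C\sigma^{1/3}\le\Lambda^{-1}$. This proves (i) at the grid times. For $t_k<t<t_{k+1}$ with $m\le k<n$, we apply $\op P_{t-t_k}^*$ to the estimate at time $t_k$. The missing integral over $[t_k,t]$ is again at most $C\sigma^{1/3}$.

We turn to (ii). By the exponential martingale inequality, outside another event of probability $N^Ce^{-\Lambda/2}$, all the rotations $O_i$ of all the windows satisfy $|O_i-\mathrm{Id}|\le\Lambda\sqrt\sigma$. Let $t_k\le t<t_{k+1}$ with $k<n$. By Proposition~\ref{prop-kicks}(ii),
\[|Z_i(t)-Z_i(s_k)|\le2\sigma+\zeta\omega+\Lambda\sqrt\sigma\le\Lambda^{-1},\]
and so $\|\mu_t-\mu_{s_k}\|_\BL\le C\Lambda^{-1}$. Moreover, for $s\le2\sigma$, the operator $\op P_s^*$ moves any nonnegative measure of mass $\rho$ by at most $C\sqrt\sigma$ in the same norm. This proves (ii) when $k\ge1$. When $k=0$, we use in addition that $\|\op P_\sigma^*(\mu_0-f^0)\|_\infty\le C\Lambda^{-1}$, which is~\eqref{eq-pointwise} for $(m,n)=(0,1)$.

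The total probability of the discarded events is at most $N^Ce^{-\Lambda/2}\le e^{-\Lambda/3}$. \qed

\section{Convergence of the particle system: proof of the main results}\label{sec-proofs}

We take $c=\kappa/2$. For large $N$, we then have $\Lambda^{-1}\le N^{-c}$ and $e^{-\Lambda/3}\le e^{-N^c}$. The time $\sigma e^{\Lambda/2}$ covered by Proposition~\ref{prop-consistency} exceeds $2\exp(N^c)$.

\subsection{Finite times: proof of Theorem~\ref{thm-limit}}
Choose $T'\in(T,T^*)$, and let $T_0=T'+1$ and $M=1+\sup_{t\le T'}\|f_t\|_\infty$. We work on the event of Proposition~\ref{prop-consistency}. Since $g_0=f^0$, the event $\mathcal A_0$ occurs.

Assume that $\mathcal A_0,\dots,\mathcal A_{n-1}$ occur and that $t_n\le T'$. Then $g$ is a $C\Lambda^{-1}$-approximate solution on $[0,t_n]$, bounded by $M$ before time $t_n$. Lemma~\ref{lem-stability} gives
\begin{equation}\label{eq-uniform}
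\sup_{t\le t_n}\|g_t-f_t\|_\infty\le\varepsilon:=C\big(\Lambda^{-1}+R^{\frac18}\big),
\end{equation}
with $C$ independent of $n$. For $N\ge N_0$ and $R\le R_0$ we have $\varepsilon\le1$, so $\mathcal A_n$ occurs as well. By induction, \eqref{eq-uniform} holds up to a grid time larger than $T$. Together with Proposition~\ref{prop-consistency}(ii), this proves~\eqref{eq-main}. \qed

\subsection{Long times: proof of Theorem~\ref{thm-long}}
Let $\eta$ and $T_1$ be given by Lemma~\ref{lem-contraction}. We have already seen that $\|f^0-\rho\|_\infty\le\eta$ implies the assumption on $f$. Choose $T_2$ such that $\|f_t-\rho\|_\infty\le\frac\eta2$ for all $t\ge T_2$. Let
\[T_0=\max(T_1,T_2)+1,\qquad M=\sup_{t\ge0}\|f_t\|_\infty+\rho+2 .\]
We define $\varepsilon$ as in~\eqref{eq-uniform} for these values, and choose $N_0$ and $R_0$ so that $\varepsilon\le\min(1,\frac\eta4)$. We work again on the event of Proposition~\ref{prop-consistency}.

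Fix $n_0$ and $k$ such that $t_{n_0}\in[T_2,T_2+1]$ and $t_k\in[T_1,T_1+1]$, and set $r_j=t_{n_0+jk}$. We claim that, as long as $n_0+jk\le e^{\Lambda/2}$, the events $\mathcal A_l$ occur for all $l\le n_0+jk$ and
\[\|g_{r_j}-f_{r_j}\|_\infty\le2\varepsilon .\]
For $j=0$, this follows from the previous proof, which also gives $\|g_t-f_t\|_\infty\le\varepsilon$ on $[0,r_0]$.

Assume the claim for $j$. The function $g_{r_j}$ has mass $\rho$ and is within $\eta$ of $\rho$. By Lemma~\ref{lem-contraction}, it generates a solution $\wt f$ of~\eqref{eq-VFP} which is bounded by $\rho+1$ on $[0,t_k]$. We repeat the induction of the previous proof, starting from time $r_j$ and with $\wt f$ in place of $f$. It shows that the events $\mathcal A_l$ persist up to time $r_{j+1}$, and that $\|g_{r_j+t}-\wt f_t\|_\infty\le\varepsilon$ for $t\le t_k$. Comparing $\wt f$ with $f_{r_j+\cdot}$ by Lemma~\ref{lem-contraction}, we obtain
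\[\|g_{r_{j+1}}-f_{r_{j+1}}\|_\infty\le\varepsilon+\tfrac12\cdot2\varepsilon=2\varepsilon,\qquad\sup_{r_j\le t\le r_{j+1}}\|g_t-f_t\|_\infty\le C\varepsilon .\]
This proves the claim. It also shows that $\|g_t-f_t\|_\infty\le C\varepsilon$ for all $t\le\exp(N^c)$, with $C$ independent of time. We conclude with Proposition~\ref{prop-consistency}(ii). \qed

\subsection{Below the Boltzmann--Grad scale: proof of Proposition~\ref{prop-failure}}
Consider the modified system in which all the interactions involving particle $1$ or particle $2$ are removed. Let $\mathcal N$ be the set of trajectories for which neither of these two particles comes within distance $R$ of any other particle before time $T$. The laws of both systems have Girsanov densities with respect to the law of $N$ free particles. These densities coincide on $\mathcal N$, since the forces do. The total variation distance between the two laws is therefore at most the probability of $\mathcal N^c$ for the modified system.

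In that system, for $i\in\{1,2\}$, the position $X_i(t)$ is independent of the other particles, and its density is at most $\|f^0\|_\infty/\rho$. If $|X_{ij}(t)|\le R$ for some $t\le T$, then $|X_{ij}(kR)|\le3R$ for some integer $0\le k\le T/R$. Hence
\[\P(\mathcal N^c)\le CN\Big(\frac TR+1\Big)R^d .\]
This proves the first statement. By exchangeability, it implies that for every bounded $\phi$ the mean of $\langle\mu_t,\phi\rangle$ tends to $\langle\op P_t^*f^0,\phi\rangle$ and its variance tends to zero, when $NR^{d-1}\to0$. \qed

\appendix
\section{Bounds on the transition density of a free particle}\label{sec-appendix}

We use the following result of Kusuoka~\cite[Lemma 8]{Kusuoka}; see also~\cite[Corollary 32]{CMN}. Let $\op Y_0,\dots,\op Y_r$ be vector fields of class $C_b^\infty$ on a Euclidean space. Let $Z^z$ solve $\mathrm dZ=\op Y_0(Z)\dd t+\sum_{k\ge1}\op Y_k(Z)\circ\mathrm dB^k$ with $Z_0^z=z$. Give $\op Y_0$ the weight $1$, the other fields the weight $\frac12$, and an iterated bracket the sum of the weights of its entries. Call \emph{admissible} the fields $\op Y_1,\dots,\op Y_r$ and all the iterated brackets of length at least two.

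Assume the UFG condition: for some $\alpha_0$, every admissible field is a combination, with $C_b^\infty$ coefficients, of admissible fields of weight at most $\alpha_0$. Let $\op W$ be a product of admissible fields of weight at most $\alpha_0$, with total weight $\alpha$. Then there are random variables $\Phi_{t,z}$ such that, for $0<t\le1$, $\phi\in C_b^\infty$ and all finite $q$,
\begin{equation}\label{eq-Kusuoka}
\op W\,\E\big[\phi(Z_t^z)\big]=t^{-\alpha}\,\E\big[\phi(Z_t^z)\,\Phi_{t,z}\big],\qquad\sup_{t\le1,\,z}\E|\Phi_{t,z}|^q<\infty .
\end{equation}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem-kernel}}]
Let $\chi(|v|)$ be a smooth cut-off supported in $\{\frac12<|v|<2\}$ and equal to one near $\S$. On $\R^d\times\R^d$, we consider the drift $\chi\op T$ and the fields $\sqrt2\chi\op A_{ab}$. They all annihilate $\chi$ and are tangent to $\R^d\times\S$, where the associated diffusion is the free particle.

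Consider a bracket of length $k$. If it does not contain the drift, it is $\chi^k$ times a constant combination of the $\op A_{ab}$. If it contains the drift once, it has the form $\chi^k(Gv)\cdot\nabla_x$ for a constant matrix $G$. Otherwise it vanishes. By~\eqref{eq-brackets}, the fields $\chi^2\op S_{ab}$ and $\chi^3\op T$ are constant combinations of brackets of weights $\frac32$ and $2$. Since $|v|^2\partial_{x_b}=v_b\op T+\sum_av_a\op S_{ab}$, the UFG condition holds with $\alpha_0=2$. So~\eqref{eq-Kusuoka} applies, with the weights of Section~\ref{sec-pde}. This gives~\eqref{eq-K1}, the times $t>1$ being handled by the semigroup property.

By the Cauchy--Schwarz inequality, \eqref{eq-Kusuoka} also gives $|\op W\op P_t\phi|^2\le Ct^{-2\alpha}\op P_t(\phi^2)$. As $\mathrm dz$ is invariant, $\op W\op P_t$ is bounded on $L^2(\Omega)$, with norm at most $Ct^{-\alpha}$. By~\eqref{eq-span} and Sobolev embedding, $\op P_t$ maps $L^2$ to every $C^k$, with a norm bounded by a power of $1/t$. The same is true of $\op P_t^*$, by the flip. Writing $\op P_t=\op P_{t/2}\op P_{t/2}$, we deduce that $p_t$ is smooth and that $p_t\le Ct^{-a}$ for some $a$. In particular, \eqref{eq-K2} and~\eqref{eq-K3} only need to be proved for small $t$.

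We apply~\eqref{eq-Kusuoka} at time $t/2$ to $\phi=p_{t/2}(\cdot,y)$, and split the expectation according to whether $|\Phi|\le t^{-\nu}$ or not. This gives
\[|\op Wp_t(z,y)|\le Ct^{-\alpha}\Big(t^{-\nu}p_t(z,y)+t^{-a}\,t^{\nu(q-1)}\,\E|\Phi|^q\Big).\]
Taking $q$ large proves~\eqref{eq-K2}.

Finally, let $h=t^{1+2\nu}$, and let $\mathcal K$ be the set of points $z'=(x',v')$ such that
\[|v'-v|\le h^{\frac12},\qquad|P_{v^\perp}(x'-x)|\le h^{\frac32},\qquad|v\cdot(x'-x)|\le h^2 .\]
Its measure is at least $h^{2d}/C$. We join $z$ to $z'\in\mathcal K$ by moving first the position and then the velocity. By~\eqref{eq-span} and~\eqref{eq-K2}, the function $\log(p_t(\cdot,y)+1)$ varies along this path by at most
\[Ct^{-\nu}\big((h/t)^{\frac12}+(h/t)^{\frac32}+(h/t)^2\big)\le C .\]
Hence
\[h^{2d}\,p_t(z,y)\le C\int_\Omega\big(p_t(z',y)+1\big)\dd z'=2C .\]
Since $\nu$ is arbitrary, this proves~\eqref{eq-K3}.
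\end{proof}

\end{document}
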